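\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ques}[theorem]{Open Question}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\tupel}[1]{\langle #1\rangle}
\newcommand{\kraj}{Kraj\'{\i}{\v{c}}ek}
\newcommand{\sot}{\ensuremath{{\sf S}^1_2}}
\newcommand{\PA}{\ensuremath{{\sf PA}}}
\newcommand{\IS}[1]{\ensuremath{\mathrm{I}\Sigma_{#1}}}

\title{Rigid Sequential Theories and \kraj-Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Visser proved that a c.e.\ theory whose self-interpretations form a group in ${\sf INT}_3$ is a \kraj-theory. We sharpen this theorem and examine how far it can be reversed. The group is always trivial, and the hypothesis holds precisely when interpretability between finite extensions coincides with provability. Every sequential theory is mutually locally interpretable with a sequential theory of this kind. Every consistent c.e.\ extension of \PA\ is even mutually locally interpretable with a c.e.\ sequential theory that is \emph{interpretation-categorical}. Up to definable isomorphism, a model of that theory interprets no model of the theory but itself, even with parameters. On the other hand, some consistent sequential \kraj-theory has no consistent c.e.\ extension that satisfies Visser's hypothesis.
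\end{abstract}

\maketitle

\section{Introduction}

This paper is about theories with as few self-interpretations as possible. We use the terminology of Visser's paper \cite{vis26}. Two interpretations in a theory $U$ are equal in ${\sf INT}_1$ if $U$ defines and verifies an isomorphism between them. They are equal in ${\sf INT}_3$ if $U$ proves, sentence by sentence, that they agree. The theory $U$ is \emph{$\imath_i$-invertible} if its endomorphism monoid in ${\sf INT}_i$ is a group, and \emph{$\imath_i$-rigid} if that monoid is trivial. Another name for $\imath_1$-rigid is \emph{interpretation-categorical}.

The first main theorem of \cite{vis26} says that every $\imath_3$-invertible c.e.\ theory is a \emph{\kraj-theory}: it proves a restricted form of its own inconsistency in each of its interpretations of \sot. This conclusion has content only for theories that interpret \sot. To my knowledge, no consistent c.e.\ theory in that range was known to satisfy the hypothesis. Presburger Arithmetic \cite{pz20} and the theories of real closed and of algebraically closed fields \cite{ez26} are $\imath_1$-rigid, but they are decidable. True Arithmetic is $\imath_1$-rigid, but it is not c.e., and {\sf ZFC} has no consistent $\imath_1$-rigid extension at all \cite{ez26}. So Visser's theorem might have been the first step of an impossibility proof. We show that it is not, and we prove a converse. There are four results.

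\begin{itemize}
\item
\emph{An exact form of the theorem.} A theory is $\imath_3$-invertible iff it is $\imath_3$-rigid iff interpretability between its finite extensions coincides with provability (Theorem~\ref{thm:exact}).
\item
\emph{A converse modulo local interpretability.} Every finitely axiomatised theory locally interprets an $\imath_3$-rigid c.e.\ extension of itself. Every c.e.\ sequential theory is mutually locally interpretable with an $\imath_3$-rigid c.e.\ sequential theory (Theorems~\ref{thm:finite} and~\ref{thm:local}). Here `locally' cannot be dropped.
\item
\emph{Interpretation-categorical theories.} Every consistent c.e.\ extension $U$ of \PA\ is mutually locally interpretable with an $\imath_1$-rigid c.e.\ theory, which can be made to contain any given finite part of $U$. Rigidity holds model by model and allows parameters (Theorem~\ref{thm:cat}). This is our main result.
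\item
\emph{No converse modulo extension.} Some consistent sequential \kraj-theory has no consistent c.e.\ $\imath_3$-invertible extension (Theorem~\ref{thm:noext}). So the condition in the first item is strictly stronger than Visser's conclusion.
\end{itemize}

The second result strengthens the construction of \kraj-theories in \cite{kra87} and \cite[Theorem 3.5]{vis26}, and keeps its stage-by-stage format. The closest precedent for the third lies in the work of Enayat and {\L}e{\l}yk \cite{el24,el26} and of Gruza, Ko{\l}odziejczyk and {\L}e{\l}yk \cite{gkl25}. They use pointwise definable models that are bi-interpretable with a ground model. In \cite{gkl25} such models yield solid theories, for which an interpreted model must be a definable copy of the original \emph{provided that it interprets the original back}, as a retract. Our theories need no such proviso.

One case is not settled here: $\imath_1$-rigidity in the remaining sequential local degrees, such as that of \sot. See Question~\ref{q:weak}.

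\subsection{Contents}
Section~\ref{sec:basic} fixes notation and lists the results that we quote. Sections~\ref{sec:exact} to~\ref{sec:noext} prove the four results in the order given above. Section~\ref{sec:cat} can be read directly after Section~\ref{sec:basic}.

\subsection{AI Statement}
This paper was produced by Claude, an AI system. The proofs have not been refereed or formally verified.

\section{Basic Definitions and Quoted Facts}\label{sec:basic}

This section collects the conventions and the standard material used below. For background on arithmetic, see \cite{hp93}.

\subsection{Theories and Interpretations}
Theories are c.e.\ and have a finite signature. Extensions are in the same language, unless we say otherwise. A finitely axiomatised theory is identified with a sentence. A theory is \emph{sequential} if it directly interprets adjunctive set theory.

Translations may be more-dimensional and piecewise, and need not preserve identity. They have no parameters unless these are displayed. We write $\tau\mc M$ for the structure that $\tau$ defines in $\mc M$, if there is one. Composition is written so that $(\sigma\tau)\mc M=\sigma(\tau\mc M)$. The formula $\Diamond_\tau\phi$ says that $\tau$ defines a structure and that $\phi$ holds in it.

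We write $U\rhd V$ if $U$ interprets $V$. The theory $U$ \emph{locally} interprets $V$ if it interprets every finite sub-theory of $V$. An interpretation $K:U\rhd V$ is \emph{faithful} if $U\vdash\phi^K$ implies $V\vdash\phi$. The disjunctive interpretation $K\tupel{\phi}M$ acts as $K$ when $\phi$ holds and as $M$ otherwise.

The sentence ${\sf incon}_k(U)$ asserts that a contradiction follows from the $U$-axioms with code $\leq k$ by a proof of quantifier complexity $\leq k$. The theory $U$ is a \emph{\kraj-theory} if each $N:U\rhd\sot$ admits a $k$ with $U\vdash{\sf incon}^N_k(U)$.

\subsection{Reversible Translations}
A translation $\gamma$ is \emph{reversible over $T$, with inverse $\delta$}, if there are formulas $E$ and $F$ such that, for all $\mc X\models T$ and $\mc M=\gamma\mc X$:
\begin{itemize}
\item $E$ defines, in $\mc X$, an isomorphism $\mc X\to\delta\mc M$;
\item $F$ defines, in $\mc M$, an isomorphism $\mc M\to\gamma\delta\mc M$.
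\end{itemize}
It is understood that all these structures exist. Given $\gamma,\delta,E,F$, the condition amounts to the $T$-provability of one sentence. This is just parameter-free bi-interpretability, uniformly in $\mc X$, and it has the usual properties.
\begin{enumerate}[(R1)]
\item
If $\gamma$ is reversible over $T$, and $\gamma':T'\rhd T$ is reversible over $T'$, then $\gamma\gamma'$ is reversible over $T'$. Its inverse is the composite of the inverses.
\item
A relation $R$ on $\mc M$ that is definable in $\mc X$, uniformly in $\mc X$, is uniformly definable in $\mc M$.
\end{enumerate}
For (R2), consider the $\mc X$-definable automorphism $h=F^{-1}\circ\gamma(E)$ of $\mc M$. Evaluate the definition of $h^{-1}[R]$ in $\delta\mc M$, and pull the result back along $F$.

\subsection{Cuts}
Let $L$ be the language of arithmetic and let $L_{\sf X}$ be $L$ with a new unary predicate {\sf X}. A \emph{cut} is a non-empty initial segment that is closed under successor. It may be the whole model. Finite sets are coded by binary expansion, and $\tupel{\cdot,\cdot}$ is Cantor pairing. Bounded formulas, exponentiation, membership and cardinality are absolute for end extensions between models of \IS1.

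Following Kirby and Paris \cite{kp77}, we call a cut $C$ \emph{semiregular} if $S\cap C$ is bounded in $C$ for every coded set $S$ whose cardinality lies in $C$.

We need Dedekind's recursion argument in its familiar formalised version (see, e.g., \cite{ena16}). For every translation $\sigma(\bar q)$ of $L$ into $L$, there is a formula $e_{\bar q}$ such that \PA\ proves: if $\sigma(\bar q)$ defines a model of \IS1, then $e_{\bar q}$ embeds the universe onto an initial segment of that model. We call $e_{\bar q}$ the \emph{canonical embedding}. By induction, a model of \PA\ defines no other initial embedding into that model.

\subsection{Quoted Results}
\begin{enumerate}[(Q1)]
\item
Every $\imath_3$-invertible theory is a \kraj-theory \cite[Theorem 4.6]{vis26}.
\item
If a \kraj-theory interprets \sot, then its extensions are \kraj-theories \cite[Theorem 3.2]{vis26}.
\item
Let $M$ and $N$ be interpretations of \sot\ in a sequential theory. Then some definable cut of $M$, closed under $+$, $\times$ and smash, has a definable initial embedding into $N$, provably in the theory \cite{pud85}; see \cite[Theorem 5.2]{vis26}.
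\item
If $A$ and $B$ are finitely axiomatised sequential theories and $B\rhd A$, then some finitely axiomatised extension of $A$ is mutually interpretable with $B$. This is Visser's convexity theorem \cite{vis14}. We use it only for Theorem~\ref{thm:local}.
\end{enumerate}

\section{Invertible Theories are Rigid}\label{sec:exact}

We first replace the implication (Q1) by an equivalence. No coding is required.

\begin{theorem}\label{thm:exact}
For any theory $U$, the following are equivalent.
\begin{enumerate}[a.]
\item $U$ is $\imath_3$-rigid.
\item $U$ is $\imath_3$-invertible.
\item Every self-interpretation of $U$ is faithful.
\item For all sentences $\phi,\psi$: if $(U+\phi)\rhd(U+\psi)$, then $U+\phi\vdash\psi$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) $\Rightarrow$ (b): The trivial monoid is a group.

(b) $\Rightarrow$ (c): Let $Q$ be inverse to $K$. If $U\vdash\phi^K$, then $U\vdash(\phi^K)^Q$, so $U\vdash\phi$.

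(c) $\Rightarrow$ (d): Let $K:(U+\phi)\rhd(U+\psi)$. Put $\chi:=\phi\wedge\neg\psi$ and $P:=K\tupel{\chi}{\sf ID}$. Then $P$ is a self-interpretation of $U$. We reason in $U$. If $\chi$, then $\psi^P$, and so $\neg\chi^P$. If $\neg\chi$, then $P$ is the identity, and again $\neg\chi^P$. Thus $U\vdash(\neg\chi)^P$. Faithfulness gives $U\vdash\neg\chi$.

(d) $\Rightarrow$ (a): Let $K:U\rhd U$. Its translation interprets $U+\phi$ in $U+\phi^K$, so $U\vdash\phi^K\to\phi$. The same holds for $\neg\phi$.
\end{proof}

\section{Rigid Theories in Every Sequential Local Degree}\label{sec:local}

In this section we construct $\imath_3$-rigid theories, dealing with one translation and one sentence at a time. The basic step is a definable version of the argument by which Chv\'atal and Lov\'asz find a semi-kernel in a directed graph \cite{cl74}.

\begin{lem}\label{lem:kernel}
Let $A$ and $\phi$ be sentences, and let $\tau$ translate their language into itself. We can effectively find a sentence $B$ with $B\vdash A$, $A\rhd B$ and
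\[B+\Diamond_\tau B\vdash\phi\leftrightarrow\phi^\tau.\]
\end{lem}

\begin{proof}
Let $B:=B_0\vee B_1$, where
\[B_0:=A\wedge\neg\phi\wedge\neg\Diamond_\tau(A\wedge\phi),\qquad B_1:=A\wedge\phi\wedge\neg\Diamond_\tau B_0.\]
Suppose $\mc M$ and $\tau\mc M$ both satisfy $B$. If $\mc M\models B_0$, then $\phi$ fails in both. If $\mc M\models B_1$, then $\tau\mc M\not\models B_0$. So $\tau\mc M\models B_1$, and $\phi$ holds in both.

Now let $\mc M$ be any model of $A$. If $\mc M\models\phi$, then $\mc M\models B_1$ or $\tau\mc M\models B_0$. If $\mc M\models\neg\phi$, then $\mc M\models B_0$ or the previous case applies to $\tau\mc M$. So one of $\mc M$, $\tau\mc M$, $\tau\tau\mc M$ is a model of $B$. The disjunctive interpretation that selects the first such model witnesses $A\rhd B$.
\end{proof}

\begin{theorem}\label{thm:finite}
Every finitely axiomatised theory $A$ has a c.e.\ extension $V$ that is locally interpretable in $A$ and $\imath_3$-rigid. In fact, if $\mc M$ and $\tau\mc M$ are both models of $V$, then they are elementarily equivalent.
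\end{theorem}

\begin{proof}
Effectively enumerate all pairs $(\tau_s,\phi_s)$ of a translation and a sentence. Let $A_0:=A$, and obtain $A_{s+1}$ by applying Lemma~\ref{lem:kernel} to $A_s$, $\tau_s$ and $\phi_s$. Let $V:=\{A_s\mid s\in\omega\}$. We have $A_{s+1}\vdash A_s$ and $A\rhd A_s$ for all $s$, so $A$ locally interprets $V$. If $\mc M$ and $\tau_s\mc M$ satisfy $V$, then they satisfy $A_{s+1}$ and hence agree on $\phi_s$.
\end{proof}

By (Q1), this $V$ is a \kraj-theory. So we recover the existence of locally interpretable \kraj-extensions.

\begin{theorem}\label{thm:local}
Every sequential theory $U$ is mutually locally interpretable with an $\imath_3$-rigid sequential theory.
\end{theorem}

\begin{proof}
Write $U$ as the union of an effective chain of finite sub-theories $U_0\subseteq U_1\subseteq\cdots$, with $U_0$ sequential. Let $A_0:=U_0$. Suppose we have $A_s$ with $A_s\vdash U_0$ and $U\rhd A_s$. Apply Lemma~\ref{lem:kernel} to $A_s$, $\tau_s$ and $\phi_s$ to get $B$. Then $U_t\rhd B$ for some $t\geq s$. By (Q4), there is a sentence $A_{s+1}$ with
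\[A_{s+1}\vdash B,\qquad U\rhd A_{s+1},\qquad A_{s+1}\rhd U_s.\]
These conditions are c.e., so we can find $A_{s+1}$ by search. The theory $\{A_s\mid s\in\omega\}$ is mutually locally interpretable with $U$. It is $\imath_3$-rigid as in the previous proof.
\end{proof}

\begin{rem}\label{rem:global}
Mutual global interpretability is not attainable. Suppose $\PA\rhd V$ and $N:V\rhd\PA$. Since \PA\ is reflexive, it proves $\neg\,{\sf incon}_k(V)$ for each $k$. So $V$ is consistent and proves $\neg\,{\sf incon}^N_k(V)$ for each $k$. By (Q1), $V$ is not $\imath_3$-invertible.
\end{rem}

Theorem~\ref{thm:finite} also fails for $\imath_1$, even in the sequential case.

\begin{exa}\label{exa:double}
Let $A$ say that the universe is split into two equivalence classes, that each class carries a model of \IS1, and that a function $s$ is an involutive automorphism exchanging the classes. Models of $A$ have the form $\mc X\times\{0,1\}$. Put $(x,i)\in(y,j)$ iff bit number $2x+|i-j|$ of $y$ is $1$. This relation is definable and satisfies adjunctive set theory, so $A$ is sequential.

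Let $K$ form the quotient $\mc X$ of the universe by $s$, and then form $\mc X\times\{0,1\}$ using the elements $0$ and $1$ of $\mc X$. Always $K\mc M\cong\mc M$, so $K$ is a self-interpretation of every extension of $A$. The automorphism $s$ induces the identity on $K\mc M$, and hence on $QK\mc M$ for every $Q$. A parameter-free definable isomorphism $\mc M\to QK\mc M$ would commute with $s$, which is impossible. So no consistent extension of $A$ is $\imath_1$-invertible.
\end{exa}

\section{Interpretation-Categorical Theories}\label{sec:cat}

We turn to the main result. After stating it, we reduce it to a single step, Lemma~\ref{lem:step}. That lemma is proved from two others in the subsections that follow.

\subsection{The Theorem}
Fix a consistent c.e.\ extension $U$ of \PA\ in the language $L$. A sentence $A$, of any signature, is \emph{$U$-presented} if $U\vdash A^\gamma$ for some $\gamma$ that is reversible over $U$. This is a c.e.\ property. Every theorem of $U$ is $U$-presented, by the identity translation.

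\begin{theorem}\label{thm:cat}
Let $A$ be $U$-presented. Then $A$ has a consistent c.e.\ extension $V$ that is mutually locally interpretable with $U$ and has the following property. For every translation $\tau(\bar p)$ there is a formula $\Phi(\bar p)$ such that, whenever $\mc M$ and $\tau(\bar p)\mc M$ are both models of $V$, the formula $\Phi(\bar p)$ defines an isomorphism between them. In particular, $V$ is $\imath_1$-rigid.
\end{theorem}

\begin{lem}\label{lem:step}
Let $A$ be $U$-presented, let $\tau(\bar p)$ translate the language of $A$ into itself, and let $\upsilon$ be a theorem of $U$. There are a $U$-presented sentence $B$ and a formula $\Phi(\bar p)$ such that $B\vdash A$, $B\rhd\upsilon$ and
\[B\vdash\forall\bar p\,\bigl(\Diamond_{\tau(\bar p)}B\to\text{$\Phi(\bar p)$ is an isomorphism from the universe onto $\tau(\bar p)$}\bigr).\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:cat}]
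Effectively enumerate the translations with parameters as $\tau_s$, and let $\upsilon_s$ be the conjunction of the first $s$ axioms of $U$. Put $A_0:=A$. Let $A_{s+1}$ and $\Phi_s$ be as in Lemma~\ref{lem:step} for $A_s$, $\tau_s$ and $\upsilon_s$. All requirements in that lemma are c.e., so we can find them by search.

Let $V:=\{A_s\mid s\in\omega\}$. We have $A_{s+1}\vdash A_s$ and $U\rhd A_s$, so $V$ is locally interpretable in $U$ and hence consistent. Since $A_{s+1}\rhd\upsilon_s$, it locally interprets $U$. If $\mc M$ and $\tau_s(\bar p)\mc M$ satisfy $V$, then both satisfy $A_{s+1}$, and $\Phi_s(\bar p)$ defines an isomorphism between them.
\end{proof}

Here is the idea behind Lemma~\ref{lem:step}. We arrange that the universe can be reconstructed from a definable cut $X$. An interpreted model of the same axioms is then reconstructed from its own version $C$ of that cut, so it suffices to show that $C=X$. Induction in $X$ prevents $C$ from being shorter. To prevent $C$ from being longer, we place an intermediate model $\mc H$ with a great deal of induction above $X$. A counting argument in $\mc H$ then shows that $C$ cannot be both longer than $X$ and semiregular.

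\subsection{Coding a Cut}
The next lemma absorbs an arbitrary cut into a model of a prescribed arithmetical sentence. It uses the definable hulls of Paris and Kirby \cite{pk78} and Lessan \cite{les78}. The way the ground model is recovered from the hull follows \cite{el24,gkl25}. We add generators $g_k$, which record the cut.

\begin{lem}\label{lem:code}
For every $L$-sentence $\beta$ there are an $L$-sentence $\beta^+$, a $\Pi_1$-sentence $\pi$, a translation $\kappa$ of $L$ into $L_{\sf X}$, and $L$-formulas $\eta(x)$ and $\iota(x)$ with the following properties.
\begin{enumerate}[1.]
\item
$\PA+\beta\vdash\beta^+$ and $\beta^+\vdash\IS1+\pi$.
\item
Let $\mc H\models\beta^+$, let $X$ be a cut of $\mc H$, and let $\mc N=\kappa(\mc H,X)$. Then $\mc N\models\beta\wedge\neg\pi$. A fixed formula defines in $(\mc H,X)$ an initial embedding of $\mc H$ into $\mc N$. The images of $H$ and $X$ are defined in $\mc N$ by $\eta$ and $\iota$.
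\item
$\kappa$ is reversible over $\beta^++{}$`{\sf X} is a cut'. Its inverse relativises to $\eta$ and translates {\sf X} by $\iota$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{The ambient model.}
Choose $n\geq2$ such that $\beta$ is logically equivalent to a $\Sigma_n$-sentence. Let $T:=\IS{n+2}+\beta$, a finitely axiomatisable theory. Let $\pi$ be ${\sf con}(T)$, written as $\forall x\,\pi_0(x)$ with $\pi_0$ bounded. By essential reflexivity, $\PA+\beta\vdash\pi$. By the formalised second incompleteness theorem, $\PA+\beta\vdash{\sf con}(T+\neg\pi)$. So the arithmetised completeness theorem \cite{fef60} gives $\lambda:(\PA+\beta)\rhd(T+\neg\pi)$.

Let $\beta^+$ assert \IS1, $\pi$, that $\lambda$ defines a model of $T+\neg\pi$, and that the canonical embedding into this model is an initial embedding. This gives (1). Given $\mc H\models\beta^+$ and a cut $X$, put $\mc G:=\lambda\mc H$. We regard $\mc H$ as an initial segment of $\mc G$.

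\medskip\noindent
\emph{The functions $f$ and $g$.}
Using the partial satisfaction predicate for $\Pi_{n-1}$-formulas and least witnesses, define a partial binary function $f$ in $\mc G$, with a $\Sigma_n$ graph, that has the following property.
\begin{itemize}
\item[($\ast$)]
For each $\Sigma_n$-formula $\phi(a,w,y)$ there is a standard $i$ such that, whenever $\exists y\,\phi(a,w,y)$ holds, $y=f(\tupel{i,a},w)$ is defined and satisfies $\phi(a,w,y)$.
\end{itemize}
Let $u^+$ be the least number that exceeds $u$ and all values $f(a,w)$ with $a,w\leq u$. It exists by strong $\Sigma_n$-collection. The relation $v=u^+$ is the conjunction of a $\Pi_n$-formula, saying that $v$ is such a bound, and a $\Sigma_n$-formula, saying that $v-1$ is $u$ or one of those values.

Let $g_0$ be the least $x$ with $\neg\pi_0(x)$. Since $\mc H\models\pi$, the element $g_0$ lies above $H$. Put
\[g_{k+1}:=\tupel{g_k,g_k^+}.\]
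Let $\ell(y,j)$ be the result of applying the left projection $j$ times to $y$. Then $y=g_k$ iff $\ell(y,k)=g_0$ and, for all $j<k$, the right component of $\ell(y,j)$ is $\ell(y,j+1)^+$. By collection, this is expressed by a conjunction ${\sf gr}(k,y)$ of a $\Sigma_n$-formula and a $\Pi_n$-formula. The induction available in $T$ shows that $g$ is total and increasing in $\mc G$, and that $g_j=\ell(g_k,k-j)$ for $j\leq k$.

\medskip\noindent
\emph{The hull.}
Let $N$ be the set of all defined values $f(a,g_k)$ with $a\in H$ and $k\in X$. By ($\ast$) for $y=a$ and for $y=w$, it contains $H$ and all $g_k$ with $k\in X$.

Let $y_1,\dots,y_r\in N$, say $y_j=f(a_j,g_{k_j})$, and let $\theta(\bar y,y)$ be a $\Sigma_n$-formula with a solution $y$ in $\mc G$. Put $k:=\max_j k_j$, and let $a\in H$ code the numbers $a_j$ and $k-k_j$. Since $g_{k_j}=\ell(g_k,k-k_j)$, the formula $\theta(\bar y,y)$ is equivalent to $\phi(a,g_k,y)$ for a $\Sigma_n$-formula $\phi$. By ($\ast$), it has a solution in $N$. So $N$ is the domain of a $\Sigma_n$-elementary substructure $\mc N$ of $\mc G$.

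Hence $\mc N\models\beta\wedge\neg\pi$, and $\mc H$ is an initial segment of $\mc N$. Also, {\sf gr} and the graph of $f$ are absolute between $\mc N$ and $\mc G$.

\medskip\noindent
\emph{Defining $X$.}
Let $\iota(k)$ be $\exists y\,{\sf gr}(k,y)$. It holds in $\mc N$ for $k\in X$. Let $k\in N\setminus X$. For $a\in H$ and $j\in X$ we have $a<g_j$. So $f(a,g_j)$, if defined, satisfies
\[f(a,g_j)<g_j^+\leq g_{j+1}<g_k.\]
Thus $g_k\notin N$, and $\iota(k)$ fails in $\mc N$.

\medskip\noindent
\emph{Defining $H$.}
Let $\eta(z)$ be
\[\exists y\,\neg\,\exists a,k\leq z\;\exists w\,\bigl({\sf gr}(k,w)\wedge f(a,w)=y\bigr).\]
If $z\in N\setminus H$, then $z$ lies above $H$, and $\eta(z)$ fails in $\mc N$ by the definition of $N$. Let $z\in H$. By the pigeonhole principle in $\mc G$, some $y\leq(z+1)^2$ is not of the form $f(a,g_k)$ with $a,k\leq z$. This $y$ lies in $H$, so it witnesses $\eta(z)$ in $\mc N$.

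\medskip\noindent
\emph{The translation.}
The domain of $\kappa$ consists of the pairs $(a,k)\in H\times X$ for which $f(a,g_k)$ is defined in $\lambda\mc H$. Identity and the operations are pulled back along $(a,k)\mapsto f(a,g_k)$. So $\kappa(\mc H,X)$ is a copy of $\mc N$, and the inclusion of $H$ is definable in $(\mc H,X)$. This gives (2) and the first half of reversibility.

Conversely, $\mc N$ defines $(\mc H,X)$ by $\eta$ and $\iota$. By absoluteness, it also defines the isomorphism $(a,k)\mapsto f(a,g_k)$ from $\kappa(\mc H,X)$ onto itself. None of the formulas used depends on $\mc H$ or $X$, so we have (3).
\end{proof}

\subsection{Counting Colours}
The next lemma limits the semiregular cuts that can be defined from a given cut. The method of bounding the number of types by iterated exponentials is in the spirit of Paris and Dimitracopoulos \cite{pd83}.

\begin{lem}\label{lem:count}
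For every $L_{\sf X}$-formula $\psi(x,\bar r)$ there is a theorem $\rho$ of \PA\ with the following property. Let $\mc H\models\rho$ and let $X$ be a cut of $\mc H$. Suppose $\psi(x,\bar r)$ defines in $(\mc H,X)$, for some parameters $\bar r$, a proper semiregular cut $C$ that is closed under exponentiation. Then $C\subseteq X$.
\end{lem}

\begin{proof}
For fixed $\psi$, the assertion about $(\mc H,X)$ is first-order. By compactness, it is enough to prove it for $\mc H\models\PA$. Suppose that $b\in C\setminus X$, so that all elements of $X$ are below $b$.

A \emph{colouring} of an $L_{\sf X}$-formula $\phi(\bar x)$ is a function $t(\bar x)$, definable with parameters in $\mc H$ alone, such that:
\begin{itemize}
\item all values of $t$ are below some fixed $m\in C$;
\item if $t(\bar x)=t(\bar y)$, then $(\mc H,X)\models\phi(\bar x)\leftrightarrow\phi(\bar y)$.
\end{itemize}
We show by induction that every formula has a colouring. For an atomic $L$-formula, take its truth value. For ${\sf X}(s(\bar x))$, with $s$ a term, take $\min(s(\bar x),b)$. A colouring of $\phi$ also colours $\neg\phi$. For a conjunction, pair the two colourings; note that $C$ is closed under pairing.

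Finally, let $t(\bar x,z)<m$ colour $\phi(\bar x,z)$. Let $t'(\bar x)$ be the code of the set $\{t(\bar x,z)\mid z\in H\}$. This code exists since $\mc H\models\PA$, and it is below $2^m\in C$. If $t'(\bar x)=t'(\bar y)$ and $\phi(\bar x,z)$ holds, then $t(\bar y,z')=t(\bar x,z)$ for some $z'$, and so $\phi(\bar y,z')$ holds. Thus $t'$ colours $\exists z\,\phi$.

Now let $t<m$ colour $\psi$, and fix $a\in H\setminus C$. Let $S$ contain, for each value that $t(x,\bar r)$ takes on $[0,a]$, the largest $x\leq a$ with that value. Then $S$ is coded and has at most $m$ elements. Every $x\in C$ has the same colour as some $x'\in S$ with $x'\geq x$, and then $x'\in C$. So $S\cap C$ is unbounded in $C$. This contradicts semiregularity.
\end{proof}

\subsection{The Step}
We apply Lemma~\ref{lem:code} twice, and the order matters. The formula that defines the competing cut $C$ is fixed after the first application. Only then do we decide how much induction $\mc H$ is to have.

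\begin{proof}[Proof of Lemma~\ref{lem:step}]
\emph{First application.}
Let $\gamma$, with inverse $\delta$, witness that $A$ is $U$-presented. Parameters $\bar p$ from a structure $\gamma\mc N$ are represented by tuples $\bar q$ from $\mc N$. So there is a translation $\sigma(\bar q)$ of $L$ into $L$ with
\[\sigma(\bar q)\mc N=\delta\,\tau(\bar p)\,\gamma\,\mc N.\]
Choose a theorem $\beta$ of $U$ that implies:
\begin{itemize}
\item \IS1, $A^\gamma$, and the sentence expressing that $\gamma$ is reversible with inverse $\delta$;
\item for all $\bar q$, if $\sigma(\bar q)$ defines a model of \IS1, then the canonical embedding $e_{\bar q}$ is an initial embedding into that model.
\end{itemize}
Let $\beta^+,\kappa,\eta,\iota$ be given by Lemma~\ref{lem:code} for $\beta$.

Consider any $\mc H\models\beta^+$ with a cut $X$, and regard $\mc H$ as an initial segment of $\mc N=\kappa(\mc H,X)$. The set
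\begin{equation}\label{eq:cut}
\{x\in H\mid\sigma(\bar q)\mc N\models\iota(e_{\bar q}(x))\}
\end{equation}
is defined in $(\mc H,X)$ by a formula $\psi(x,\bar r)$, where $\bar r$ represents $\bar q$. The formula $\psi$ does not depend on $\mc H$, $X$ or $\bar q$. Let $\rho$ be given by Lemma~\ref{lem:count} for $\psi$.

\medskip\noindent
\emph{Second application.}
The sentence $\beta':=\beta^+\wedge\rho$ is a theorem of $U$. Let $\beta'^+,\pi',\kappa',\eta'$ be given by Lemma~\ref{lem:code} for $\beta'$. Then $U\vdash\beta'^+\wedge\pi'$. For a model $\mc X$ of $U$, with domain $X$, put
\[\mc H:=\kappa'(\mc X,X),\qquad\mc N:=\kappa(\mc H,X),\qquad\mc M:=\gamma\mc N.\]
Here we identify $\mc X$ with an initial segment of $\mc H$, and $\mc H$ with an initial segment of $\mc N$. Both inclusions are definable in $\mc X$. We have
\[\mc X\models\pi',\qquad\mc H\models\beta'\wedge\neg\pi',\qquad\mc N\models\beta,\qquad\mc M\models A.\]

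Since $\eta'$ defines $X$ in $\mc H$, the structure $(\mc H,X)$ is a definitional expansion of $\mc H$. By (R1), therefore, $\mc M=\gamma^\ast\mc X$ for a translation $\gamma^\ast$ that is reversible over $U$. Since $\iota$ defines $X$ in $\mc N$, we may take as its inverse the translation $\delta^\ast$ that first applies $\delta$ and then relativises to $\iota$. Let $F^\ast$ be the formula that defines, in $\mc M$, the isomorphism $\mc M\to\gamma^\ast\delta^\ast\mc M$.

\medskip\noindent
\emph{The axioms.}
Let $B_0$ be the conjunction of the following statements.
\begin{enumerate}[(i)]
\item $A$.
\item $\delta$ defines a model of \IS1. In that model, $\iota$ defines a semiregular cut that is closed under exponentiation and satisfies $\pi'\wedge\upsilon$.
\item $F^\ast$ is an isomorphism from the universe onto $\gamma^\ast\delta^\ast$.
\end{enumerate}
We have $\mc M\models B_0$. As $\delta\mc M\cong\mc N$, the only point that needs an argument is the semiregularity of $X$ in $\mc N$. Let $S$ be coded in $\mc N$ and have $k\in X$ elements. Restrict the increasing enumeration of $S$ to those arguments whose values lie in $X$. The result is a partial function on $[0,k)$ that is definable in $\mc X$. By collection in $\mc X$, its range $S\cap X$ is bounded in $X$.

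\medskip\noindent
\emph{The two cuts coincide.}
Suppose that $\mc M':=\tau(\bar p)\mc M$ also satisfies $B_0$. Let $\mc J:=\delta\mc M'=\sigma(\bar q)\mc N$, and let $C$ be the cut that $\iota$ defines in $\mc J$. By (ii) and the choice of $\beta$, the map $e_{\bar q}$ identifies $\mc N$ with an initial segment of $\mc J$. So we have a chain of end extensions
\[\mc X\subseteq\mc H\subseteq\mc N\subseteq\mc J.\]
The $\Pi_1$-sentence $\pi'$ holds in $C$ and has a counterexample in $H$. That counterexample is not in $C$, so $C$ is a proper cut of $\mc H$. Hence $C$ is the set \eqref{eq:cut}, and it is defined in $(\mc H,X)$ by $\psi$. By absoluteness, $C$ is semiregular and closed under exponentiation in $\mc H$. Since $\mc H\models\rho$, Lemma~\ref{lem:count} gives $C\subseteq X$.

Now $C$ is a cut of $\mc X$, and it is definable in $\mc X$ with parameters, because $(\mc H,X)$ is interpreted in $\mc X$. Since $\mc X\models\PA$, we conclude that $C=X$.

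\medskip\noindent
\emph{The isomorphism.}
We have shown that the unique $\mc X$-definable initial embedding of $\mc X$ into $\mc J$ is an isomorphism onto $\delta^\ast\mc M'$. Also $\mc X\cong\delta^\ast\mc M$ definably. Using (iii) in $\mc M$ and in $\mc M'$, we obtain
\[\mc M\;\cong\;\gamma^\ast\delta^\ast\mc M\;\cong\;\gamma^\ast\delta^\ast\mc M'\;\cong\;\mc M'.\]
The composite depends only on $\bar p$, and not on the choice of representatives. Viewed as a relation on $\mc M$ with $\bar p$ among its arguments, it is definable in $\mc X$, uniformly in $\mc X$. By (R2), a fixed formula $\Phi(\bar p)$ defines it in $\mc M$.

Let $B$ be the conjunction of $B_0$ and
\[\forall\bar p\,\bigl(\Diamond_{\tau(\bar p)}B_0\to\text{$\Phi(\bar p)$ is an isomorphism from the universe onto $\tau(\bar p)$}\bigr).\]
We have seen that $\gamma^\ast\mc X\models B$ for every $\mc X\models U$. So $B$ is $U$-presented. By (i) it implies $A$, and by (ii) it interprets $\upsilon$. The remaining requirement holds because $B\vdash B_0$.
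\end{proof}

\subsection{Consequences}
The third item below should be compared with the theorem of Engler and Zayton \cite{ez26} that {\sf ZFC} itself has no consistent $\imath_1$-rigid extension.

\begin{cor}\label{cor:ex}
\begin{enumerate}[1.]
\item
For each $n\geq1$, the theory \IS{n} has a consistent c.e.\ interpretation-categorical extension that is locally interpretable in \PA.
\item
Every consistent c.e.\ theory is interpretable in a consistent c.e.\ sequential theory that is interpretation-categorical.
\item
If {\sf ZF} is consistent, then every finite sub-theory of {\sf ZFC} has a consistent c.e.\ interpretation-categorical extension in the language of set theory.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), take $U:=\PA$ and $A:=\IS{n}$. For (2), given $W$, take $U:=\PA+{\sf con}(W)$ and $A:=\IS1+{\sf con}(W)$, and note that $A\rhd W$.

For (3) we use \cite[Theorems 2 and 3]{el26}: for each $n\geq3$, some model of ${\sf ZF}+{\sf V{=}L}$ has a pointwise definable $\Sigma_n$-elementary substructure that is bi-interpretable with $\mathbb N$. For large $n$, this substructure satisfies the given finite sub-theory $A$. Both structures are pointwise definable, so the bi-interpretation $(\gamma,\delta)$ needs no parameters. Let $U$ be \PA\ together with the true sentences saying that $\gamma$ is reversible with inverse $\delta$ and that $A^\gamma$ holds. Then $A$ is $U$-presented.
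\end{proof}

The proof of Lemma~\ref{lem:step} puts more and more induction on the cut $X$. It therefore gives no information on weak theories.

\begin{ques}\label{q:weak}
Is every sequential theory mutually locally interpretable with an $\imath_1$-rigid c.e.\ theory? In particular, is some $\imath_1$-rigid c.e.\ sequential theory locally interpretable in \sot?
\end{ques}

\section{A \kraj-Theory without Invertible Extensions}\label{sec:noext}

Theorem~\ref{thm:finite} suggests that the converse of (Q1) might hold up to extension. In this section we refute that.

\begin{theorem}\label{thm:noext}
There is a consistent sequential \kraj-theory $U$ such that no consistent c.e.\ extension of $U$ is $\imath_3$-invertible.
\end{theorem}

\begin{proof}
\emph{The base theory.}
By Theorem~\ref{thm:finite} and (Q1), there is a consistent \kraj-theory $T$ extending \IS1. Let $T_{\sf c}$ have the same axioms, in the language $L$ with a new constant {\sf c}. We check that $T_{\sf c}$ is a \kraj-theory.

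Let $N:T_{\sf c}\rhd\sot$. By (Q3), some cut $J(x,{\sf c})$ of the universe, closed under $+$, $\times$ and smash, embeds initially into $N$. As {\sf c} does not occur in the axioms, $T$ proves that $J(x,z)$ is such a cut for every $z$. So $\forall z\,J(x,z)$ defines a cut $J^\ast$ that interprets \sot\ in $T$. Hence $T\vdash{\sf incon}^{J^\ast}_k(T)$ for some $k$. By upward persistence, $T_{\sf c}\vdash{\sf incon}^N_k(T_{\sf c})$.

\medskip\noindent
\emph{The theory $U$.}
Let $\oplus$ be bitwise addition modulo $2$. For $u\in\omega$, let $\tau_u$ be the identity on $L$ and send {\sf c} to ${\sf c}\oplus u$. Let $W_e$ be the $e$-th c.e.\ set of sentences, and let $\chi_{e,t}$ be the conjunction of the sentences that enter $W_e$ within $t$ steps. The theory $U$ consists of $T_{\sf c}$ and, for all $e$ and $t$, the axiom
\begin{equation}\label{eq:ax}
\chi_{e,t}\to\bigvee_{0<u<2^{e+2}}\chi_{e,t}^{\tau_u}.
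\end{equation}
It is sequential, and it is a \kraj-theory by (Q2).

\medskip\noindent
\emph{Consistency.}
Fix $\mc M\models T$ and $n\in\omega$, and consider the $2^{n+2}$ expansions $(\mc M,c)$ with $c<2^{n+2}$. For $e\leq n$, these values of $c$ fall into $2^{n-e}$ blocks of the form $\{c\oplus u\mid u<2^{e+2}\}$. The axiom \eqref{eq:ax} fails at $c$ iff $c$ is the only member of its block at which $\chi_{e,t}$ holds. The set of members at which $\chi_{e,t}$ holds shrinks as $t$ grows. So in each block at most one member violates any axiom with index $e$.

Thus at most $\sum_{e\leq n}2^{n-e}<2^{n+2}$ values of $c$ violate an axiom with index $\leq n$. By compactness, $U$ is consistent.

\medskip\noindent
\emph{Extensions.}
Let $V=W_e$ be a consistent extension of $U$. Choose a maximal set $Y\subseteq\{1,\dots,2^{e+2}-1\}$ such that, for some $t$, the sentence
\[\zeta:=\bigwedge_{u\in Y}\neg\chi_{e,t}^{\tau_u}\]
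is consistent with $V$. Since $V$ proves $\chi_{e,t}$ and \eqref{eq:ax}, there is a $v\notin Y$ with $0<v<2^{e+2}$. By the maximality of $Y$, we have $V+\zeta\vdash\chi_{e,t'}^{\tau_v}$ for all $t'\geq t$. So $K:=\tau_v\tupel{\zeta}{\sf ID}$ is a self-interpretation of $V$.

Choose $i$ such that bit $i$ of $v$ is $1$, and let $\phi$ say that bit $i$ of {\sf c} is $1$. The consistent theory $V+\zeta$ proves $\phi^K\leftrightarrow\neg\phi$. Hence $V$ is not $\imath_3$-rigid. By Theorem~\ref{thm:exact}, it is not $\imath_3$-invertible.
\end{proof}

\end{document}
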